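\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}
\title{The Lefschetz Lie algebra of punctual Hilbert schemes on regular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $X$ be a smooth complex projective surface with $b_1=0$ and $b_2\geq 2$ which is not a K3 surface, and let $n\geq 2$. We compute the Lie algebra generated by the Lefschetz operators on the cohomology of the Hilbert scheme $X^{[n]}$. It is the full orthogonal Lie algebra of $H^*(X^{[n]})$, except when $b_2=2$ and $n$ is even, in which case it is the stabiliser of one explicit class. We deduce all the isomorphisms between the graded rings $H^*(X^{[n]})$, and a converse to the theorem of Lehn and Sorger. The results apply to the Chow ring of $X^{[n]}$ for every smooth projective toric surface other than the plane.

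\section*{Introduction}
Consider a smooth complex projective surface $X$, with canonical class $K$, and its Hilbert scheme of $n$ points $X^{[n]}$. We address two questions about the ring $H^*(X^{[n]})$. How much of it is governed by the divisors, and what are its symmetries?

The cup product can now be computed in several ways. Nakajima \cite{Na} and Grojnowski \cite{Gr} organised the cohomology into a Fock space, on which Lehn \cite{Le} described the multiplication by divisors. Li, Qin and Wang \cite{LQW} proved that the ring depends only on $H^*(X)$ and $K$, and Li and Shi \cite{LiShi} made the terms involving $K$ explicit. For toric surfaces, Evain \cite{Ev} described the Chow ring by congruences at the fixed points. When $K$ is numerically trivial, Lehn and Sorger \cite{LS} gave a model of the ring, which Fantechi and G\"ottsche \cite{FG} and Uribe \cite{Ur} identified with the orbifold cohomology of $X^n/S_n$.

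As to our two questions, the natural tool is the Lie algebra $\g$ of Looijenga--Lunts \cite{LL} and Verbitsky \cite{Ve}. It is generated by the multiplications by classes of degree two and by their Lefschetz duals. When $X$ is a K3 surface, these authors showed that $\g\simeq\so(25)$ for all $n\geq2$. Oberdieck \cite{Ob} wrote this action in the Fock space. He observed that a part of his construction works on any surface, but that the rest needs both $K=0$ and Euler number $24$. He also noted that on the plane the Lefschetz duals do not commute and seem to have no simple expression.

On the geometric side, isomorphisms between the varieties $X^{[n]}$ were studied by Belmans, Oberdieck and Rennemo \cite{BOR}. Sarkar \cite{Sa} recently proved that $X^{[n]}$ determines $X$ unless $X$ is a K3 surface.
\medskip

Our aim is to answer both questions when $b_1(X)=0$, $b_2(X)\geq 2$ and $X$ is not a K3 surface. The algebra $\g$ always preserves the Poincar\'e pairing twisted by signs. We prove that it is the whole orthogonal algebra of this pairing, apart from one invariant line when $b_2=2$ and $n$ is even (Theorem \ref{main}). Thus, up to this line, every class is obtained from $1$ by Lefschetz operators and their duals. The same maximal behaviour was found in \cite{LL} for flag varieties.

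It follows that the ring is rigid (Theorem \ref{rigid}). Up to rescaling the degrees, every isomorphism $H^*(X^{[n]})\simeq H^*(X'^{[n]})$ comes from an isometry $H^2(X)\simeq H^2(X')$ sending $K$ to $K'$. The only exception is one extra involution when $n=b_2=2$. In particular, $H^*(X^{[n]},\CC)$ is isomorphic to the orbifold ring only if $K$ is numerically trivial (Corollary \ref{orb}). The quantum corrections in Ruan's conjecture (see \cite{Ne}) therefore cannot be removed by a change of basis.
\medskip

\textit{The method.} We never compute a general Lefschetz dual. The Fock space is a polynomial algebra on copies $A_1,A_2,\dots$ of $A=H^*(X)$, and we proceed in four steps.
\begin{itemize}
\item As in \cite{Ob}, the divisors coming from $X$ give a diagonal action of $\so(A)$. Under this action, Lehn's operator splits into a vector and an adjoint component. The vector component is a Lorentz generator of the bosonic string in light-cone gauge \cite{GGRT}.
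\item We show that $\g$ contains the rotations of each $A_k$ separately. If $K\neq0$, this comes from the adjoint component. For Enriques surfaces, it comes from the anomaly of \cite{GGRT}.
\item Then $\g$ contains the individual terms of Lehn's operator, and a descent on the length of monomials determines $\g$.
\item Finally, we recover $H^2(X)$ from the classes $y\in H^2(X^{[n]})$ with $y^{n+1}=0$. Schur's lemma then gives the isomorphisms.
\end{itemize}

Our argument does not cover irregular surfaces, nor the case $b_2=1$ (the plane and the fake planes). In the latter case the vector and adjoint representations of $\so(A)=\so(3)$ coincide, and the second step fails.

\section{The Fock space}
In this section we fix the notation and state the known results that we use. Cohomology has complex coefficients, and $n\geq 2$.

\subsection*{The surface $X$}
Let $X$ be a connected smooth projective surface with $b_1(X)=0$. We write
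\[ V=H^2(X),\qquad b=\dim V,\qquad A=H^*(X)=\CC 1\oplus V\oplus\CC p, \]
where $p$ is the class of a point. The Euler number is $\chi=\dim A=b+2$. For $x,y\in V$, the intersection number is $x\cdot y$, and $x^2=x\cdot x$.

The class $K\in V$ vanishes only for K3 surfaces ($\chi=24$) and Enriques surfaces ($\chi=12$). If $b=2$, then $p_g=0$ and Noether's formula gives $K^2=8$.

On the cohomology of $X$ and of $X^{[n]}$, we use the nondegenerate symmetric form
\[ (u,w)=(-1)^d\int u\cup w,\qquad u\in H^{2d}. \]
For a space $U$ with such a form, we identify $\Lambda^2U$ with $\so(U)$ by $(v\wedge w)(a)=(w,a)v-(v,a)w$. Multiplication by $x\in V$ on $A$ is $x\wedge p$. We fix an orthonormal basis $(\epsilon_\mu)$ of $A$.

\subsection*{Nakajima classes and divisors}
By \cite{Na,Gr}, the space $\FF=\bigoplus_{m\geq 0} H^*(X^{[m]})$ is the polynomial algebra on symbols $q_k(a)$, $k\geq1$, which are linear in $a\in A$. This polynomial product is not the cup product. We follow the conventions of \cite{Le}.

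The monomial $q_{k_1}(a_1)\cdots q_{k_l}(a_l)$ has length $l$, weight $\sum k_i$ and degree $\sum(2k_i-2+\deg a_i)$. The part of weight $n$ is
\[ W=H^*(X^{[n]}). \]
Its unit is $q_1(1)^n/n!$. The integral of $q_1(a_1)\cdots q_1(a_n)$ is $\prod\int a_i$, and shorter monomials have integral zero. For the Poincar\'e pairing, the adjoint of multiplication by $q_k(a)$ is the derivation $q_j(a')\mapsto\delta_{jk}(-1)^{k-1}k\int aa'$.

For $\gamma\in A$, let $\gamma^{(n)}\in W$ be the pullback of the class $\sum pr_i^*\gamma$ from the symmetric product. We identify $x\in V$ with $x^{(n)}$. With $\delta=c_1(\mathcal O^{[n]})$, we have $H^2(X^{[n]})=V\oplus\CC\delta$.

\begin{thm}[\cite{Le}]\label{lehn}
Cup product with $\gamma^{(n)}$ is the derivation $q_k(a)\mapsto k\,q_k(\gamma a)$. Cup product with $\delta$ is the sum of three operators:
\begin{itemize}
\item the join, which is the sum over all pairs of factors of the substitution $q_i(a)q_j(a')\mapsto -ij\,q_{i+j}(aa')$;
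\item the cut, which is the derivation $q_k(a)\mapsto\frac k2\sum_{i+j=k}q_iq_j(\Delta_*a)$, where $\Delta:X\to X^2$ is the diagonal and $i,j\geq1$;
\item the twist, which is the derivation $q_k(a)\mapsto\binom k2q_k(Ka)$.
\end{itemize}
\end{thm}

The cup product is given by universal formulas in the algebra $A$, its integral and $K$ \cite{LQW}. We use this in the following form.

\begin{thm}[\cite{LQW}]\label{lqw}
Let $X'$ be another surface with $b_1=0$, and let $g:V\to V'$ be a bijective isometry with $gK=K'$, extended by $g1=1$ and $gp=p$. Then $q_k(a)\mapsto q_k(ga)$ defines an isomorphism of graded rings $g^{[n]}:H^*(X^{[n]})\to H^*(X'^{[n]})$. It restricts to $g$ on $V$ and sends $\delta$ to $\delta'$.
\end{thm}

\subsection*{The Lie algebra $\g$}
Let $h$ act on $H^i(X^{[n]})$ by $i-2n$, and let $e_y$ be the cup product with $y\in H^2(X^{[n]})$. The class $y$ is Lefschetz if there is an $\mathfrak{sl}_2$-triple $(e_y,h,f_y)$. The operator $f_y$ is then unique. By definition, $\g\subset\operatorname{End}(W)$ is the Lie algebra generated by all these triples.

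The Lefschetz classes form a dense open set, so $\g$ contains every $e_y$. The operators $e_y$ and $h$ are skew for $(\ ,\ )$, hence so is $f_y$ by uniqueness. Thus $\g\subset\so(W)$. Rational Lefschetz classes are Zariski dense, so $\g$ is the complexification of the algebra defined over $\QQ$.

\section{Description of the divisor operators}
Here we rescale the generators so that the symmetry of Theorem \ref{lehn} under $\so(A)$ becomes visible. For $k\geq1$ and $a\in H^{2d}(X)$, put
\[ \alpha_{-k}(a)=k^{d-1}q_k(a). \]
The same symbol denotes multiplication by this element on $\FF$. Let $\alpha_k(a)$ be its adjoint for $(\ ,\ )$, and let $\alpha_0=0$. Then
\[ [\alpha_i(a),\alpha_j(a')]=i\,\delta_{i+j,0}\,(a,a'). \]
The operators $L_k=\frac12\sum_{i+j=k}\sum_\mu{:}\alpha_i(\epsilon_\mu)\alpha_j(\epsilon_\mu){:}$, written with positive indices on the right, satisfy the usual relations
\[ [L_k,\alpha_j(a)]=-j\,\alpha_{k+j}(a),\qquad [L_k,L_l]=(k-l)L_{k+l}+\tfrac{\chi}{12}(k^3-k)\delta_{k+l,0}. \]
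The operator $L_0$ is the weight.

Let $A_k=\alpha_{-k}(A)\subset\FF$. For $g\in\so(A)$, let $g^{(k)}$ be the derivation which acts by $g$ on $A_k$ and by zero on the other $A_j$. Put
\[ \rho(g)=\sum_{k\geq1}g^{(k)},\qquad T_v=\sum_{k\geq1}\frac1k\bigl(\alpha_{-k}(v)L_k-L_{-k}\alpha_k(v)\bigr)\quad(v\in A). \]
These operators preserve $W$, and $[\rho(g),T_v]=T_{gv}$.

\begin{prop}\label{div}
For $x\in V$ we have $e_x=\rho(x\wedge p)$. Moreover
\[ e_\delta=T_p+\sum_{k\geq1}\frac{k-1}2\,(K\wedge p)^{(k)}. \]
\end{prop}
\begin{proof}
The formulas for $e_x$ and for the twist follow at once from the rescaling. It remains to identify $T_p$ with the sum of the join and the cut. Write $k=i+j$.

For $a,a'$ of degrees $2d,2d'$, the join sends $\alpha_{-i}(a)\alpha_{-j}(a')$ to $-i^dj^{d'}k^{1-d-d'}\alpha_{-k}(aa')$. The second order part of $T_p$ sends it to
\[ \alpha_{-k}\Bigl(\tfrac{ij}k(a,a')\,p-j(p,a)\,a'-i(p,a')\,a\Bigr). \]
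For the pairs $(1,1)$, $(1,x)$, $(1,p)$, $(x,y)$ with $x,y\in V$, both rules give $\alpha_{-k}$ of
\[ -k\cdot1,\qquad -jx,\qquad -\tfrac{j^2}k\,p,\qquad -\tfrac{ij}k(x\cdot y)\,p \]
respectively. Both give zero if $d+d'>2$.

The first order part of $T_p$ sends $\alpha_{-k}(a)$ to
\[ \sum_{i+j=k}\Bigl(\tfrac ki\,\alpha_{-i}(p)\alpha_{-j}(a)-\tfrac12(p,a)\sum_\mu\alpha_{-i}(\epsilon_\mu)\alpha_{-j}(\epsilon_\mu)\Bigr). \]
This equals $\frac{k^d}2\sum_{i+j=k}q_iq_j(\Delta_*a)$, because
\[ \Delta_*1=2(1\otimes p+p\otimes1)-\sum_\mu\epsilon_\mu\otimes\epsilon_\mu,\quad \Delta_*x=x\otimes p+p\otimes x,\quad \Delta_*p=p\otimes p.\qedhere \]
\end{proof}

The next formula is the anomaly of \cite{GGRT}; see also \cite[Section 3.3]{Ob}. We need it only for Enriques surfaces, and we recall the proof in the case that we use.

\begin{prop}\label{anom}
If $v,w$ span a totally isotropic subspace of $A$, then on $W$
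\[ [T_v,T_w]=\sum_{k\geq1}\Bigl(2k^2-2n-\frac\chi{12}(k^2-1)\Bigr)(v\wedge w)^{(k)}. \]
\end{prop}
\begin{proof}
The operators $v_i=\alpha_i(v)$ and $w_j=\alpha_j(w)$ commute. With $P_m=v_{-m}w_m$, we have $(v\wedge w)^{(m)}=(P_m-P_{-m})/m$. Since $T_v=\sum_{k\neq0}v_{-k}L_k/k$, the commutator is the sum over $k,l\neq0$ of
\[ \Bigl(\frac1l-\frac1k\Bigr)v_{-k}w_{-l}L_{k+l}+\frac1kv_{-k}w_{k-l}L_l-\frac1lv_{l-k}w_{-l}L_k-\delta_{k+l,0}\frac{\chi(k^2-1)}{12k}P_k. \]
Write $i^+=\max(i,0)$. Moving the $v_i,w_j$ of positive index to the right of $L$ gives
\[ v_iw_jL_{-i-j}=N_{ij}+j^+P_{-i}+i^+P_j. \]
Only finitely many of the ordered products $N_{ij}$ are nonzero on $W$, so their sums may be reindexed. They cancel unless $i+j=0$, and what remains is $-\sum_{m\neq0}\frac2m(n-|m|)P_m$.

For $m>0$, the correction terms produce $P_m$ when $k=m$, when $l=-m$ and when $k-l=m$. The three contributions are
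\[ \sum_{0<l<m}\frac{m-l}m,\qquad\sum_{-m<k<0}\frac{m+k}m,\qquad m-1, \]
with sum $2(m-1)$. Hence the coefficient of $P_m$ is $\frac1m\bigl(2m^2-2n-\frac\chi{12}(m^2-1)\bigr)$. Exchanging $v$ and $w$ shows that the coefficient of $P_{-m}$ is the opposite.
\end{proof}

We now construct the class responsible for the exception. Put
\[ \omega_k=\sum_\mu\alpha_{-k}(\epsilon_\mu)^2,\qquad\Omega=\exp\sum_{k\geq1}\frac{\omega_k}{2k}, \]
and let $\Omega_n\in W$ be the part of weight $n$. The monomials in the $\alpha_{-k}(\epsilon_\mu)$ are orthogonal with positive squares, and $\Omega$ has nonnegative coefficients. So $(\Omega_n,\Omega_n)>0$ when $n$ is even.

\begin{prop}\label{omega}
If $b=2$, then $\g\,\Omega_n=0$.
\end{prop}
\begin{proof}
For $k\geq 1$ we have $\alpha_k(a)\Omega=\alpha_{-k}(a)\Omega$. Hence $(L_k-L_{-k})\Omega$ is $\frac{\chi k}4\Omega$ for $k$ even, and zero for $k$ odd. Using $[L_{-k},\alpha_{-k}(v)]=k\alpha_{-2k}(v)$, we get
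\[ T_v\Omega=\sum_{k\geq1}\Bigl(\frac1k\alpha_{-k}(v)(L_k-L_{-k})-\alpha_{-2k}(v)\Bigr)\Omega=\Bigl(\frac\chi4-1\Bigr)\sum_{k\geq1}\alpha_{-2k}(v)\,\Omega. \]
This vanishes when $\chi=4$. Every $g^{(k)}$ kills $\Omega$ as well. By Proposition \ref{div}, every $e_y$ kills $\Omega_n$. As $\Omega_n$ has degree $2n$, it spans a trivial representation of every triple $(e_y,h,f_y)$.
\end{proof}

\section{Rotations and joins}
From now on, we suppose that $b\geq2$ and that $X$ is not a K3 surface. In this section we produce many elements of $\g$. All operators are restricted to $W$.

\begin{prop}\label{rot}
The algebra $\g$ contains $T_v$ for all $v\in A$, and $g^{(k)}$ for all $g\in\so(A)$ and $1\leq k\leq n$.
\end{prop}
\begin{proof}
Let $h_A\in\so(A)$ act on $1,V,p$ by $-2,0,2$. Then $\rho(h_A)=h$. If $x\in V$ and $x^2\neq0$, the elements $x\wedge p$, $h_A$ and $\frac2{x^2}\,x\wedge1$ form an $\mathfrak{sl}_2$-triple. Its image under $\rho$ is $(e_x,h,f_x)$. The spaces $V\wedge p$ and $V\wedge1$ generate $\so(A)$, so $\rho(\so(A))\subset\g$. In particular, $\g$ is an $\so(A)$-submodule of $\operatorname{End}(W)$.

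We claim that $\g$ contains all $T_v$, and that there are distinct numbers $c_1,\dots,c_n$ with
\begin{equation}\label{ck}
\sum_kc_k\,g^{(k)}\in\g\qquad\text{for all }g\in\so(A).
\end{equation}
For given $c_k$, the elements $g$ satisfying this condition form an ideal of $\so(A)$. Recall that $\so(A)$ is simple if $b\geq3$.

Suppose $K\neq0$. The two terms of $e_\delta$ in Proposition \ref{div} lie in quotients of the modules $A$ and $\so(A)$ respectively. As $\dim A\geq4$, these modules have no common constituent. Hence both terms belong to $\g$. This gives all $T_v$, and the ideal attached to $c_k=k-1$ contains $K\wedge p$. If $b\geq3$, this ideal is $\so(A)$. If $b=2$, then $K^2\neq0$, so the ideal contains $h_A$. It then contains $V\wedge p$ and $V\wedge1$, and again it is $\so(A)$.

Suppose $K=0$, so that $\chi=12$. Then $T_p=e_\delta$, and $\g$ contains all $T_v$. Proposition \ref{anom} gives (\ref{ck}) with $c_k=k^2+1-2n$. The claim is proved.

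Since $[\so(A),\so(A)]=\so(A)$, iterated brackets show that $\sum_kc_k^r\,g^{(k)}\in\g$ for all $r\geq1$. The case $r=0$ is $\rho(g)$. We conclude by inverting a Vandermonde matrix.
\end{proof}

For $i,j\geq1$, define a linear map $R_{ij}:A^{\otimes3}\to\operatorname{End}(W)$ by
\[ R_{ij}(a\otimes a'\otimes c)=\alpha_{-i-j}(c)\alpha_i(a)\alpha_j(a')-\alpha_{-i}(a)\alpha_{-j}(a')\alpha_{i+j}(c). \]
It vanishes if $i+j>n$. Let $S^2_0A\subset S^2A$ be the space of traceless symmetric tensors. Put
\[ \Sigma_{ij}=\begin{cases}A\otimes A&\text{if }i\neq j,\\ S^2A&\text{if }i=j\text{ and }b\neq2,\\ S^2_0A&\text{if }i=j\text{ and }b=2.\end{cases} \]

\begin{prop}\label{join}
The algebra $\g$ contains $R_{ij}(\Sigma_{ij}\otimes A)$ for all $i,j\geq 1$.
\end{prop}
\begin{proof}
Fix $v\neq0$. Expanding the operators $L_{\pm k}$ gives $T_v=\frac12\sum_{i,j\geq1}R_{ij}(\tau_{ij})$, where
\[ \tau_{ij}=\sum_\mu\Bigl(\frac1{i+j}\,\epsilon_\mu\otimes\epsilon_\mu\otimes v-\frac1i\,v\otimes\epsilon_\mu\otimes\epsilon_\mu-\frac1j\,\epsilon_\mu\otimes v\otimes\epsilon_\mu\Bigr). \]
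The terms $(i,j)$ and $(j,i)$ are equal.

By Proposition \ref{rot}, $\g$ is a module over $\bigoplus_{k\leq n}\so(A_k)$. For $i<j$ and $i+j\leq n$, the map $R_{ij}$ is equivariant on the irreducible module $A_i\otimes A_j\otimes A_{i+j}$, and $\tau_{ij}\neq0$. For $2i\leq n$, the tensor $\tau_{ii}$ lies in
\[ S^2A_i\otimes A_{2i}=(S^2_0A_i\otimes A_{2i})\oplus A_{2i}. \]
Its first component is nonzero. Its contraction in the first two factors is $\frac{\chi-4}{2i}v$, so its second component is nonzero when $b\neq2$.

All the irreducible modules just listed are pairwise non-isomorphic. Hence the submodule generated by $T_v$ contains the image of each one in which $\tau_{ij}$ has a nonzero component.
\end{proof}

\section{The Lie algebra of $X^{[n]}$}
\begin{thm}\label{main}
Let $X$ be a smooth projective surface with $b_1=0$ and $b_2\geq2$ which is not a K3 surface, and let $n\geq2$. Then
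\[ \g=\begin{cases}\so(\Omega_n^\perp)&\text{if $b_2=2$ and $n$ is even,}\\ \so\bigl(H^*(X^{[n]})\bigr)&\text{otherwise.}\end{cases} \]
\end{thm}

The proof rests on two lemmas. Note that $A_n$ is the part of $W$ of length one, and that $A_n^\perp$ is spanned by the monomials of length at least two.

\begin{lm}\label{lm1}
There is a $\g$-submodule $W'\subset W$ such that $A_n\subset W'$ and $\Lambda^2W'\subset\g$.
\end{lm}
\begin{proof}
Put $U=A_n$. The operators $g^{(n)}$ kill $U^\perp$, so Proposition \ref{rot} gives $\Lambda^2U\subset\g$. Decompose
\[ \so(W)=\Lambda^2U\oplus(U\otimes U^\perp)\oplus\Lambda^2U^\perp. \]
Under $\so(U)$, the second summand is a multiple of the irreducible module $U$ and the third is trivial. Hence
\[ \g=\Lambda^2U\oplus(U\wedge P)\oplus\g_0 \]
for some subspaces $P\subset U^\perp$ and $\g_0\subset\Lambda^2U^\perp$. As $[\g_0,U\wedge P]\subset\g$, the space $P$ is stable under $\g_0$. Thus $W'=U\oplus P$ is a $\g$-submodule. For $u\in U$ and $w,w'\in P$, we have $[u\wedge w,u\wedge w']=-(u,u)\,w\wedge w'$. So $\Lambda^2P\subset\g$, and therefore $\Lambda^2W'\subset\g$.
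\end{proof}

\begin{lm}\label{lm2}
Let $W''\subset A_n^\perp$ be a nonzero $\g$-submodule. Then $b=2$, $n$ is even and $\dim W''=1$.
\end{lm}
\begin{proof}
Let $\mathcal D$ be the set of second order operators $\alpha_i\alpha_j(\sigma)$, with $i,j\geq1$ and $\sigma\in\Sigma_{ij}$.

We first find the elements $f\in W$ of pure length $l\geq2$ which are killed by $\mathcal D$. If $b\neq2$, all second derivatives of $f$ vanish, so $f=0$. Let $b=2$. All mixed second derivatives in the variables $\alpha_{-k}(\epsilon_\mu)$ vanish, so $f$ is a combination of their $l$-th powers. Moreover $\alpha_k(\epsilon_\mu)^2f$ does not depend on $\mu$. If $f\neq0$, this forces $l=2$, $n$ even and $f\in\CC\omega_{n/2}$. In particular, a nonzero $f$ of this kind has no linear factor, since $\omega_{n/2}$ has rank four.

For $0\neq w\in W''$, let $\ini(w)$ be its component of smallest length. This length is at least two. Suppose that $D\ini(w)\neq0$ for some $D=\alpha_i\alpha_j(\sigma)\in\mathcal D$. Choose $0\neq c\in A$. By Proposition \ref{join}, $w'=R_{ij}(\sigma\otimes c)w$ lies in $W''$. The first term of $R_{ij}$ lowers the length by one and the second raises it. Hence
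\[ \ini(w')=\alpha_{-i-j}(c)\,D\ini(w). \]
This element is shorter than $\ini(w)$. It has length at least two because $w'\in W''$, and it has a linear factor. By the previous paragraph, it is not killed by $\mathcal D$. We can thus repeat the construction indefinitely, which is absurd.

So $\mathcal D$ kills $\ini(w)$ for every nonzero $w\in W''$. It follows that $b=2$ and $n$ is even, and that the component of length two embeds $W''$ into $\CC\omega_{n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $W'$ as in Lemma \ref{lm1}, and apply Lemma \ref{lm2} to the submodule $W'^\perp$. Outside the exceptional case, $W'=W$ and $\g=\so(W)$. In the exceptional case, $W'$ has codimension at most one, and Proposition \ref{omega} gives $\Lambda^2W'\subset\g\subset\Lambda^2(\Omega_n^\perp)$. Equality follows by comparing dimensions.
\end{proof}

\section{Nilpotent divisor classes}
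To control the isomorphisms of rings, we need to recognise $V$ inside $H^2(X^{[n]})$. This requires a few intersection numbers. For algebraic classes, the exponential form of the next formula is a case of \cite{EGL}.

\begin{lm}\label{series}
There are universal rational numbers $\lambda_k,\beta_k,\kappa_k,\eta_k$ such that, for every surface with $b_1=0$ and every $x\in V$,
\[ \sum_{m\geq 0}s^m\!\int_{X^{[m]}}\!e^{x+t\delta}=\exp\sum_{k\geq1}s^k\Bigl(\lambda_kx^2\,t^{2k-2}+\beta_k(K\cdot x)\,t^{2k-1}+(\kappa_kK^2+\eta_k\chi)\,t^{2k}\Bigr). \]
They satisfy
\[ \lambda_1=\tfrac12,\quad\beta_1=\kappa_1=\eta_1=0,\quad\lambda_2=-\tfrac12,\quad\beta_2=-\tfrac16,\quad\eta_2=\tfrac1{48},\quad\beta_3>0. \]
\end{lm}
\begin{proof}
Compute $\int x^r\delta^j/(r!\,j!)$ by applying Theorem \ref{lehn} to $q_1(1)^m/m!$. We get a sum over sequences of operations on $m$ labelled factors. Each sequence defines a graph recording the joins and cuts, and its contribution is a product over the connected components. The exponential formula therefore applies.

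Consider a connected graph with $k$ initial factors, $r$ insertions of $x$, $i$ twists and $l$ independent cycles. It contributes a universal multiple of $\int_Xx^rK^i(\chi p)^l$, and this requires $2k-r$ factors $\delta$. This proves the shape of the formula.

For $m=1$ we have $\delta=0$. For $m=2$, Theorem \ref{lehn} gives $\delta=-\frac12q_2(1)$ and $\delta^2=-\frac12\bigl(q_1q_1(\Delta_*1)+q_2(K)\bigr)$. Hence
\[ \int x^2\delta^2=-2\,x\cdot x,\qquad\int x\delta^3=-K\cdot x,\qquad\int\delta^4=\tfrac12(\chi-K^2). \]
Finally, the sequences contributing to $\beta_3$ have two joins, two cuts and one twist. Such sequences exist, and each contributes positively.
\end{proof}

Put $\mathcal N=\{y\in H^2(X^{[n]}),\ y^{n+1}=0\}$. For a K3 surface, this is a quadric cone in $H^2(X^{[n]})$ \cite{Ve}. Under our assumptions it is smaller.

\begin{prop}\label{nil}
The set $\mathcal N\cap V$ is the isotropic cone of $V$. The rest of $\mathcal N$ lies in finitely many lines, and it is empty if $b=2$. Consequently, $V$ is the linear span of the components of $\mathcal N$ of largest dimension.
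\end{prop}
\begin{proof}
Let $z\in V$. If $z\cdot z\neq0$, then $\int z^{2n}\neq0$. If $z\cdot z=0$, then $z\wedge p$ has square zero on $A$, so $e_z^{n+1}=0$ on $W$. This proves the first assertion.

Let $y=x+\delta\in\mathcal N$ with $x\in V$, and let $z\in V$ be isotropic. Then
\begin{equation}\label{mono}
\int_{X^{[n]}}e^{y+uz}\in\CC\,u^n.
\end{equation}
By Lemma \ref{series}, the vanishing of the coefficient of $u^{n-1}$ reads
\begin{equation}\label{lin}
(x\cdot z)^{n-2}\Bigl(\bigl(x^2-2(n-1)\bigr)x-\frac{n-1}3K\Bigr)\cdot z=0.
\end{equation}

\emph{Suppose $b\geq3$}, and $x\neq0$. The isotropic cone is irreducible and spans $V$. So (\ref{lin}) gives
\begin{equation}\label{cub}
\bigl(x^2-2(n-1)\bigr)x=\frac{n-1}3K.
\end{equation}
If $K\neq0$, this equation has at most three solutions $x$.

If $K=0$, it gives $x^2=2(n-1)$. By Lemma \ref{series}, the coefficient of $u^{n-2}$ in (\ref{mono}) is then
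\[ \frac{(x\cdot z)^{n-2}}{(n-2)!}\Bigl(\gamma_n+\frac\chi{48}\Bigr), \]
where $\gamma_n$ depends only on $n$. On a K3 surface, such a class $x+\delta$ is isotropic for the Beauville--Bogomolov form, and the coefficient vanishes by Fujiki's relation. Hence $\gamma_n=-\frac12$. For $\chi=12$ and general $z$, the coefficient is therefore nonzero, a contradiction.

\emph{Suppose $b=2$.} Let $z_1,z_2$ span the two isotropic lines. As $K^2=8$, we have $K\cdot z_i\neq0$.

If $x\cdot z_i=0$ for some $i$, then $x+uz_i$ is isotropic. By Lemma \ref{series} and $\beta_2\beta_3\neq0$, the integral $\int e^{y+uz_i}$ is a polynomial in $u$ of degree exactly $\lfloor n/2\rfloor$. This contradicts (\ref{mono}).

Otherwise (\ref{lin}) gives (\ref{cub}) again. Thus $x=\frac m6K$, where
\[ m^3=9(n-1)(m+1). \]
A rational root would be an integer $m$ such that $m+1$ divides $m^3$. Then $m=0$ or $m=-2$, and neither is a root. So the cubic is irreducible over $\QQ$. Since $\mathcal N$ is defined over $\QQ$, it contains three distinct lines of the plane spanned by $K$ and $\delta$. On this plane, the form $w\mapsto\int w^{2n}$ has degree $2n$ and three roots of multiplicity at least $n$. It must vanish, which contradicts $\int K^{2n}\neq0$.
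\end{proof}

\section{Isomorphisms of cohomology rings}
For $c\in\CC^*$, let $\psi_c$ be the ring automorphism which multiplies $H^{2d}$ by $c^d$. When $n=b=2$, let $\iota$ be the reflection of $W$ in the class $\Omega_2\in H^4$. It is a ring automorphism, because it preserves the pairing and $\Omega_2$ is killed by $H^2$.

\begin{thm}\label{rigid}
Let $X$ and $n$ be as in Theorem \ref{main}, and let $X'$ be any smooth projective surface with $b_1=0$. If $(n,b)\neq(2,2)$, the isomorphisms of graded $\CC$-algebras $H^*(X^{[n]})\to H^*(X'^{[n]})$ are exactly the maps
\[ \psi_c\circ g^{[n]}, \]
where $c\in\CC^*$ and $g:V\to V'$ is a bijective isometry with $gK=K'$. In particular,
\[ \operatorname{Aut}H^*(X^{[n]})=\CC^*\times\{g\in O(V),\ gK=K\}. \]
If $(n,b)=(2,2)$, one must add the compositions of these maps with $\iota$.
\end{thm}
\begin{proof}
These maps are isomorphisms by Theorem \ref{lqw}, and their action on $H^2$ determines $c$ and $g$.

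Conversely, let $\phi$ be an isomorphism. Then $b'=b$, and $\phi$ identifies the two Lie algebras. If $X'$ were a K3 surface, we would have $\g\simeq\so(25)$ with $\dim W\geq324$, against Theorem \ref{main}. So Proposition \ref{nil} applies to both surfaces, and $\phi(V)=V'$.

Write $\int\phi(u)=\theta\int u$ with $\theta\neq0$. By Lemma \ref{series},
\begin{equation}\label{low}
\int_{X^{[n]}}e^{x+t\delta}=\frac{(x^2/2)^n}{n!}-\frac{(x^2/2)^{n-2}}{(n-2)!}\Bigl(\frac{x^2}2\,t^2+\frac{K\cdot x}6\,t^3\Bigr)+O(t^4).
\end{equation}
The constant term shows that $\phi(x)\cdot\phi(x)=\nu\,x\cdot x$ with $\nu^n=\theta$.

Write $\phi(\delta)=c\delta'+x_0$ with $x_0\in V'$. Since (\ref{low}) has no linear term, $\int x_0x'^{2n-1}=0$ for all $x'\in V'$. This integral is a nonzero multiple of $(x_0\cdot x')(x'\cdot x')^{n-1}$, so $x_0=0$. The terms in $t^2$ and $t^3$ now give
\[ c^2=\nu,\qquad K'\cdot\phi(x)=c\,K\cdot x. \]
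Thus $g=c^{-1}\phi|_V$ is an isometry sending $K$ to $K'$. The automorphism $\phi_0=(\psi_c\circ g^{[n]})^{-1}\circ\phi$ is the identity on $H^2$.

It follows that $\phi_0$ commutes with $h$ and with every $e_y$, hence with $\g$. If $\g=\so(W)$, Schur's lemma and $\phi_0(1)=1$ give $\phi_0=\mathrm{id}$.

In the exceptional case, the same argument shows that $\phi_0$ is the identity on $\Omega_n^\perp$, hence in all degrees other than $2n$. Moreover $\phi_0(\Omega_n)=\pm\Omega_n$, because $\Omega_n\cup\Omega_n\neq0$. If $n=2$, we are done. Let $n\geq4$. By Theorem \ref{lehn}, the class $p^{(n)}\cup\Omega_n$ is the part of weight $n$ of
\[ \sum_{k\geq1}k^{-2}\alpha_{-k}(p)^2\,\Omega, \]
whose component of length two is nonzero. Neither this class nor $p^{(n)}$ has degree $2n$, so $\phi_0$ fixes both. Hence $\phi_0(\Omega_n)=\Omega_n$.
\end{proof}

\begin{coro}\label{orb}
Let $X$ be a smooth projective surface with $b_1=0$ and $b_2\geq2$, and let $n\geq2$. The graded algebra $H^*(X^{[n]},\CC)$ is isomorphic to the Chen--Ruan cohomology of $[X^n/S_n]$ if and only if $K$ is numerically trivial.
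\end{coro}
\begin{proof}
The condition is sufficient by \cite{LS,FG,Ur}. For any $X$, the Chen--Ruan ring is constructed in \cite{FG,Ur} from the algebra $A$ and its integral alone. Hence $\CC^*\times O(V)$ acts on it, faithfully in degree two. If $K\neq0$, the orbit of $K$ under $O(V)$ has dimension $b-1>0$. By Theorem \ref{rigid}, the automorphism group of $H^*(X^{[n]})$ then has smaller dimension than $\CC^*\times O(V)$.
\end{proof}

\begin{coro}
Let $X$ and $n$ be as in Theorem \ref{main}. Let $Y$ be a compact K\"ahler manifold whose real graded cohomology ring is identified with that of $X^{[n]}$. Then $\delta$ and $K$ have type $(1,1)$ on $Y$, and $V$ is a Hodge substructure. The Hodge decomposition of $H^*(Y)$ is induced by that of $V$ through the Nakajima monomials.
\end{coro}
\begin{proof}
The Hodge decomposition is an action of the circle by real ring automorphisms. The circle is compact and connected, so by Theorem \ref{rigid} it acts through the maps $g^{[n]}$.
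\end{proof}

\section{An example}
Let $X$ be a smooth projective toric surface whose fan has $r\geq4$ rays. The cohomology ring of $X^{[n]}$ is the Chow ring computed in \cite{Ev}. Its dimension $N$ is the number of torus fixed points, which is the coefficient of $s^n$ in $\prod_{k\geq1}(1-s^k)^{-r}$. Theorem \ref{main} gives $\g=\so(N)$, except that $\g=\so(N-1)$ for Hirzebruch surfaces and $n$ even.

For $X=\PP^1\times\PP^1$, the first cases are as follows.
\[
\begin{array}{|c|c|c|c|}
\hline
n&2&3&4\\ \hline
N&14&40&105\\ \hline
\g&\so(13)&\so(40)&\so(104)\\ \hline
\operatorname{Aut}/\CC^*&(\mathbb Z/2)^2&\mathbb Z/2&\mathbb Z/2\\ \hline
\end{array}
\]
The exception can be seen directly for $n=2$. Let $z_1,z_2$ be the classes of the two rulings, so that $K=-2z_1-2z_2$. Theorem \ref{lehn} gives
\[ (\delta+z_1)\cup(\delta+z_2)=0. \]
So the products of divisors do not span the six-dimensional space $H^4$. They are all orthogonal to
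\[ \Omega_2=q_1(1)q_1(p)-q_1(z_1)q_1(z_2). \]
The reflection $\iota$ exchanges these two monomials. It is induced by the non-natural involution of \cite{BOR}, which sends $\{(x_1,y_1),(x_2,y_2)\}$ to $\{(x_1,y_2),(x_2,y_1)\}$. For larger even $n$, the class $\Omega_n$ is still killed by all divisors, but its reflection no longer respects the cup product.

\end{document}
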